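\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\def\ex{{\rm ex}}
\def\exc{{\rm exc}}

\title{Extremal numbers for odd cycles\\ in non-bipartite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the largest $2$-connected non-bipartite $C_{2k+1}$-free graphs on $n$ vertices,
and the maximum size of a $C_{2k+1}$-free graph of chromatic number at least $r$, for $3\le r\le 2k$.
The results hold for every $n$ if $k$ exceeds an absolute constant, and for every $k\ge2$ if $n\ge 14k$.

We obtain that the exact threshold in the stability theorem of Zou, Li and Peng is $n\ge 4k+r-1$
for large $k$, and that $n\ge 4k+3r+10$ suffices for all $k$. The best earlier bound was $n\ge 100k$.
\end{abstract}

\section{Introduction, stability for odd cycles}

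A graph is $F$-\emph{free} if none of its subgraphs is isomorphic to $F$.
Throughout the paper $k\ge 2$, and $\ex(n)$ is the largest number of edges in a $C_{2k+1}$-free graph of order $n$.
A cycle is \emph{long} if it has at least $2k+1$ vertices.
We write $|G|$ and $e(G)$ for the order and size of $G$, $d_X(v)$ for the number of neighbors of $v$ in $X$,
and $T_{n,2}$ for the balanced complete bipartite graph.

A \emph{cactus} is a connected graph all of whose blocks are complete.
Let $g(n,k)$ be the largest size of an $n$-vertex cactus whose blocks have at most $2k$ vertices. Thus
$$ g(n,k)={n\choose 2}\ \text{ for } n\le 2k,\qquad g(n+2k-1,k)=g(n,k)+{2k\choose 2}\ \text{ for } n\ge1.$$
Following work of Bondy, Woodall and Bollob\'as, F\"uredi and Gunderson~\cite{FG} proved that
\begin{equation}\label{eq:FG}
\ex(n)=\begin{cases} g(n,k) & \text{ for } n\le 4k-1,\\ \lfloor n^2/4\rfloor & \text{ for } n\ge 4k-2,\end{cases}
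\end{equation}
and they listed the extremal graphs. For $n\ge 4k$ the only one is $T_{n,2}$.

Later work concerns the graphs with somewhat fewer edges.
For $3\le r\le 2k$ let $F(n,r)$ denote any graph formed by a $T_{n-r+1,2}$ and a $K_r$ with exactly one common vertex.
It is $C_{2k+1}$-free, its chromatic number is $r$, and its size is
$$ f(n,r):=\left\lfloor \frac{(n-r+1)^2}{4}\right\rfloor+{r\choose 2}.$$
Ren, Wang, Wang and Yang~\cite{RWWY} showed that for $n\ge 318(r-2)^2k$ a $C_{2k+1}$-free graph
with at least $f(n,r)$ edges becomes bipartite after the removal of at most $r-2$ vertices.
Yan and Peng~\cite{YP} described the structure of these graphs for $r\le 2k-4$ and $n\ge 20(r+2)^2k$.
The strongest result we know is due to Zou, Li and Peng~\cite{ZLP}. It states that for $n\ge 100k$ such a graph
either is an $F(n,r)$, or arises from a bipartite graph by attaching graphs at single vertices,
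with at most $r-2$ new vertices in total.
In particular $f(n,r)$ is then the maximum size of a $C_{2k+1}$-free graph with $\chi\ge r$.
See Wang and Zhao~\cite{WZ} for recent applications to subgraph counts.
The case $r=3$ goes back to the theses of Jia~\cite{Jia} and Bataineh~\cite{Bat}.
To our knowledge Jia conjectured the range $n\ge 4k+2$ for it, and Bataineh proved it for $n>36k$.

Unlike~\eqref{eq:FG}, these results do not reach the values of $n$ at which the extremal graph changes.

\section{The results, the non-bipartite extremal graphs}

Our aim is to extend~\eqref{eq:FG} to graphs of given chromatic number, including the place of the transition.
In the two theorems below $k_0$ is an absolute constant.

\begin{theorem}\label{th:main}
Let $3\le r\le 2k$ and $n\ge r$, and suppose that $k\ge k_0$ or $n\ge 4k+3r+10$.
Then the maximum size of an $n$-vertex $C_{2k+1}$-free graph of chromatic number at least $r$ is
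$$\begin{cases} g(n,k) & \text{ for } n\le 4k+r-2,\\ f(n,r) & \text{ for } n\ge 4k+r-2.\end{cases}$$
Furthermore, if $n\ge 4k+r-1$, then every $n$-vertex $C_{2k+1}$-free graph with at least $f(n,r)$ edges
either is an $F(n,r)$ or has a bipartite block on at least $n-r+2$ vertices.
In particular, in this range the graphs $F(n,r)$ are the only extremal graphs.
\end{theorem}

The bound $4k+r-1$ is best possible: a cactus with blocks $K_{2k}$, $K_{2k}$, $K_r$ has $n=4k+r-2$ vertices
and $g(n,k)=f(n,r)$ edges.

Theorem~\ref{th:main} comes from an exact result on blocks, for which we need three constructions.
The first two have no long cycles.
The graph $H_1(n,k)$ consists of a $K_k$ joined completely to $n-k$ independent vertices.
The graph $H_2(n,k)$ consists of a $K_{2k-1}$ and $n-2k+1$ independent vertices, all joined to the same two vertices of the clique.
Their sizes are
$$ h_1(n,k)=kn-{k+1\choose 2},\qquad h_2(n,k)={2k-1\choose 2}+2(n-2k+1),$$
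and both are at most $g(n,k)$ for $n\ge 2k+1$, see~\cite{FG}.

For the third, let $L_k$ be the graph with vertices $x_i,y_i$ $(1\le i\le k)$ which has all four edges
between $\{x_i,y_i\}$ and $\{x_{i+1},y_{i+1}\}$ for each $i<k$, and also the edge $x_ky_k$.
For $n\ge 2k+3$ split a vertex of $T_{n-2k+1,2}$ into two vertices $x_1,y_1$, dividing its edges between them
so that each gets at least one, and attach $L_k$ at $x_1$ and $y_1$.
Let ${\mathcal H}_3(n,k)$ be the family of the graphs so obtained. They are $2$-connected and non-bipartite, of size
$$ h_3(n,k):=\left\lfloor\frac{(n-2k+1)^2}{4}\right\rfloor+4k-3.$$
Every odd cycle in them uses the edge $x_ky_k$. If it leaves $L_k$, then it contains all $2k$ vertices of $L_k$
and at least three others. So these graphs are $C_{2k+1}$-free.
They have $2k-2$ more edges than the largest non-bipartite graphs with no odd cycle of length at most $2k+1$,
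see Caccetta and Jia~\cite{CJ}.

\begin{theorem}\label{th:block}
Let $n\ge 2k+1$, and suppose that $k\ge k_0$ or $n\ge 14k$.
Then the maximum size of a $2$-connected non-bipartite $C_{2k+1}$-free graph on $n$ vertices is
$$\max\{h_1(n,k),\,h_2(n,k),\,h_3(n,k)\}.$$
Furthermore, every extremal graph is $H_1(n,k)$, $H_2(n,k)$, or a member of ${\mathcal H}_3(n,k)$.
\end{theorem}

For large $k$ the maximum is $h_2$ up to $n\approx 5k/2$, then $h_1$ up to $n\approx(4+\sqrt{10})k$, and $h_3$ from there on.
Theorem~\ref{th:block} is the analogue, for a single odd cycle, of Kopylov's theorem on long cycles~\cite{Kop}.
It extends Lemma~2 of~\cite{FG}, which treats graphs with at least $\lfloor n^2/4\rfloor$ edges.
Here the size can be as small as about $0.13n^2$, so Brandt's weak pancyclicity theorem, used in~\cite{FG}, is not available.

Both theorems hold for all $k\ge 2$ once $n\ge 14k_0$, so only finitely many pairs $(n,k)$ are left.
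We expect the statements to be true for these too, but we have not proved this.
The constant $k_0$ given by our proof is effective but very large.

\section{Lemmas on dense bipartite subgraphs}

Call a bipartite graph $K$ a \emph{core} if
$$\delta(K)\ge \max\{k+1,\ (|K|+2)/3\}.$$
The idea of finding a bipartite subgraph with paths of all lengths, and then studying a path of the wrong parity
in its block, is from~\cite{ZLP}. The deletion process in Lemma~\ref{le:core} is from~\cite{RWWY}.
Lemma~\ref{le:paths} is a special case of a theorem of Du, Faudree, Lehel and Yoshimoto~\cite{DFLY}; we include a short proof.

\begin{lemma}\label{le:paths}
A core $K$ is $2$-connected and has diameter at most $3$.
Two vertices at distance $q\ge1$ are joined by paths of all the lengths $q,q+2,q+4,\dots$ not exceeding $2k$.
\end{lemma}

\noindent{\bf Proof} of Lemma~\ref{le:paths}:\enskip
Put $\delta=\delta(K)$. Each class has at most $|K|-\delta\le 2\delta-2$ vertices, so two vertices of the same class
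have at least two common neighbors. This gives the first sentence.

Let $P$ be a path with $p$ vertices, $2\le p\le 2k-1$, and let $R=V(K)\setminus V(P)$.
It suffices to show that some edge of $P$ can be replaced by a path of length $3$ through $R$. Suppose not.
As $P$ has at most $k$ vertices in each class, every vertex has a neighbor in $R$.
Take an edge $vv'$ of $P$, and let $A$ and $B$ be the neighborhoods of $v$ and $v'$ in $R$.
There is no edge between $A$ and $B$. Choose $a\in A$, $b\in B$, and neighbors $a',b'\in R$ of $a,b$, respectively.
Taking the classes into account we have
\begin{gather*}
d(v)+d(v')\le p+|A|+|B|,\qquad |A|+|B|+d_R(a)+d_R(b)\le |R|,\\
d_R(a')+d_R(b')\le |R|.
\end{gather*}
No two consecutive vertices of $P$ lie in $N(a)\cup N(a')$, so $d_P(a)+d_P(a')\le (p+1)/2$. The same holds for $b,b'$.
The sum of these five inequalities gives $6\delta\le 2|K|+1$, a contradiction. \qed

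\medskip
Let $\psi(x):=x(x+3)/6$, so that $\psi(x)-\psi(x-1)=(x+1)/3$.
Delete vertices from a graph $G$ as long as there is one of degree at most $(x+1)/3$, where $x$ is the current order.
If $e(G)>\psi(|G|)$, the process ends with a non-empty subgraph $K$ satisfying
\begin{equation}\label{eq:del}
\delta(K)\ge (|K|+2)/3,\qquad e(K)-\psi(|K|)\ge e(G)-\psi(|G|).
\end{equation}

\begin{lemma}\label{le:core}
Let $G$ be $C_{2k+1}$-free, and suppose that $D:=12\bigl(e(G)-\psi(|G|)\bigr)$ exceeds $16k^2-24k$.
Then $G$ contains a core $K$ with $|K|\ge 4k$ and $(|K|-3)^2\ge D+9$.
\end{lemma}

We use two known results. By Erd\H os and Gallai~\cite{EG}, a graph $G$ with no long cycle has
\begin{equation}\label{eq:EG}
e(G)\le k(|G|-1).
\end{equation}
By Brandt, Faudree and Goddard~\cite{BFG}, a non-bipartite graph $G$ with $\delta(G)\ge(|G|+2)/3$
has cycles of every length from $4$ up to its circumference.

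\medskip
\noindent{\bf Proof} of Lemma~\ref{le:core}:\enskip
Take $K$ as in~\eqref{eq:del} and put $x=|K|$. Then $e(K)-\psi(x)>4k^2/3-2k$.
By~\eqref{eq:FG} the function $\ex-\psi$ is convex on $[1,2k]$ and on $[2k,4k-1]$.
Its values at $1$, $2k$ and $4k-1$ are $-2/3$, $4k^2/3-2k$ and $(4k^2-8k+1)/3$.
Hence $x\ge 4k$, and so $\delta(K)\ge k+1$. Moreover,
$$ e(K)-k(x-1)>\frac{(x-2k)(x-4k)}{6}+\frac x2-k>0.$$
Thus $K$ has a long cycle, and it is bipartite by~\cite{BFG}.
Finally $x^2/4\ge\psi(x)+D/12$, that is, $(x-3)^2\ge D+9$. \qed

\begin{lemma}\label{le:ear}
Let $G$ be an $n$-vertex $C_{2k+1}$-free graph containing a core $K$ with $|K|>(n-2k)/2+5$.
If the block containing $K$ is not bipartite, then $e(G)\le h_3(n,k)$.
For $n\ge 4k+3$ equality holds only if $G\in{\mathcal H}_3(n,k)$.
\end{lemma}

An \emph{ear} of a subgraph $K$ is a path of length at least $2$ whose two ends, and no other vertices, are in $K$.
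If $K$ is connected and bipartite, an ear is \emph{odd} if it forms an odd cycle with a path of $K$.

\medskip
\noindent{\bf Proof} of Lemma~\ref{le:ear}:\enskip
By Lemma~\ref{le:paths} no edge of $G$ lies inside a class of $K$, so we may suppose that $K$ is induced.
Let $c$ be its proper $2$-coloring. Take an odd cycle in the block of $K$.
If it has at least two vertices in $K$, then it contains an odd ear.
Otherwise join it to $K$ by two disjoint paths (one may be trivial); one of the two arcs completes an odd ear.
From now on we only use that $K$ has an odd ear, and we apply induction on $n$.

Let $P=v_0v_1\dots v_p$ be a shortest odd ear. Let $Q$ be a shortest $v_p$--$v_0$ path in $K$, of length $q\le 3$,
and let $Z=P\cup Q$. By Lemma~\ref{le:paths} the odd number $\ell:=p+q$ is at least $2k+3$.
Write $\ell=2k-1+2j$, where $j\ge2$. Note that $p\ge 2k\ge4$.

\smallskip
\emph{The chords of $P$.}
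These are the edges $v_av_b$ with \emph{span} $b-a$ between $2$ and $p-1$.
Every span is even by the minimality of $P$, and no span is $2k$.
Consider chords $v_av_b$ and $v_{a'}v_{b'}$ with $a<a'$ and $b<b'$.
If $b\le a'$, then using both we get a shorter odd ear.
If $a'<b$, then $v_0\dots v_av_bv_{b-1}\dots v_{a'}v_{b'}\dots v_p$ is an odd ear of length $p+2-(a'-a)-(b'-b)$,
so $a'-a=b'-b=1$.
Consequently there are at most two chords of each span, and chords of different spans are nested.
Counting the spans, we see that $P$ has at most $\ell-5$ chords, and at most $\ell-7$ if $q=3$ and $j\ge3$.

\smallskip
\emph{Vertices with at most one neighbor in $K$.}
Suppose that $w\notin V(K)\cup V(P)$ is such a vertex.
Two neighbors $v_a,v_b$ of $w$ with $b-a\ge 4$ even would give a shorter odd ear, so $d_P(w)\le4$. Hence
$$ d(w)\le 5+(n-|K|-p)<\frac{n-2k}{2}\le h_3(n,k)-h_3(n-1,k),$$
and the induction hypothesis for $G-w$ gives $e(G)<h_3(n,k)$.

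So suppose that every vertex of $N:=V(G)\setminus(V(K)\cup V(P))$ has at least two neighbors in $K$.
These have the same color, as there is no odd ear of length $2$. Give the vertex the other color.
As there is no odd ear of length $3$, this extends $c$ to a proper coloring of $G[V(K)\cup N]$.
In particular $G-V(Z)$ is bipartite.

\smallskip
\emph{Neighbors on $Z$.}
Let $S$ be the walk $v_{p-2}v_{p-1}v_p\,Q\,v_0v_1v_2$, and color its at most $8$ terms alternately, in agreement with $c$ on $Q$.
Let $u\notin V(P)$ be adjacent to $v_i$, where $0<i<p$.
Consider the paths $uv_iv_{i+1}\dots v_p$ and $uv_iv_{i-1}\dots v_0$.
If $u\in N$, prolong each by an edge from $u$ to a vertex of $K$ not on it.
Exactly one of the two ears obtained is odd, and it has length at least $p$.
If it is the first, then $i\le 2$ and $c(u)\not\equiv c(v_0)+i \pmod 2$; moreover $i=1$ if $u\in V(K)$.
The second case is symmetric.
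Thus every neighbor of $u$ on $Z$ occurs as a term of $S$ of color different from $c(u)$.

If $u\notin V(Z)$, its neighbors on $Z$ are therefore among four positions $t,t+2,t+4,t+6$ of $S$.
Two of them at distance $2j$ would give a $C_{2k+1}$. Hence $d_Z(u)\le j$.

An inner vertex of $Q$ is incident to a chord of $Z$ only if $q=3$.
In this case there are at most two such chords, and each lies on a cycle of length $\ell-2$, so there is none if $j=2$.
It follows that $e(G[Z])\le 2\ell-5$ in all cases. With $m=n-\ell$ we obtain
\begin{equation}\label{eq:count}
e(G)\le \lfloor m^2/4\rfloor+jm+2\ell-5=h_3(n,k)-(j-2)^2 .
\end{equation}

\emph{The case of equality.}
Now $j=2$, the graph $G-V(Z)$ is a $T_{m,2}$ with classes $X,Y$ of size at least $k$,
and each of its vertices has exactly two neighbors on $Z$.
Also, $Z$ has exactly two chords of each span $2,4,\dots,2k-2$, and no others.
By the nesting established above, $G[Z]$ consists of $L_k$ and a path $x_1z_1z_2z_3y_1$.
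Give level $i$ to $x_i$ and $y_i$, level $0$ to $z_1$ and $z_3$, and level $-1$ to $z_2$.

Let $t,t'\in V(Z)$, of levels $\lambda,\lambda'$, have neighbors in $X$ and in $Y$, respectively.
Any vertex of $X$ is joined to any vertex of $Y$ by paths of all odd lengths up to $2k-1$ outside $Z$.
So $G[Z]$ has no $t$--$t'$ path of even length at most $2k-2$ (length $0$ included).
Such a path exists if $\lambda\equiv\lambda'\pmod 2$; its length is $|\lambda-\lambda'|$ or $2$.
It also exists if $\lambda+\lambda'$ is odd and at least $3$, namely one of length $2k+1-\lambda-\lambda'$ through $x_ky_k$.
So $\lambda+\lambda'$ is odd and at most $1$.

We may thus suppose that the neighbors of $X$ have odd levels and those of $Y$ have even levels.
Each vertex of $X$ has a neighbor of level at least $1$, so each vertex of $Y$ is joined to $z_1$ and $z_3$.
Then each vertex of $X$ has its two neighbors in $\{x_1,y_1,z_2\}$.
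They are not $x_1$ and $y_1$, which are the ends of a path of length $2k-1$ in $L_k$.
Hence $G\in{\mathcal H}_3(n,k)$. \qed

\section{Two lemmas on long odd cycles}

\begin{lemma}\label{le:odd}
Let $k\ge3$, and let $G$ be a $2$-connected non-bipartite graph with $e(G)\ge h_1(|G|,k)$.
If $G$ has a long cycle, then it has a long odd cycle.
\end{lemma}

We need the following fact.
\begin{itemize}
\item[$(*)$] A $2$-connected non-bipartite graph with minimum degree at least $k+1$ and at least $2k+1$ vertices has a long odd cycle.
\end{itemize}
For at least $2k+3$ vertices this is a theorem of Voss and Zuluaga~\cite{VZ}.
For $2k+1$ or $2k+2$ vertices it follows from Bondy's theorem~\cite{Bondy} that a non-bipartite graph $G$
with $\delta(G)\ge |G|/2$ is pancyclic.
We also need a theorem of P\'osa~\cite{Posa}: in a graph with $h\ge3$ vertices and minimum degree at least $(h+s)/2$,
every linear forest with $s$ edges lies on a Hamilton cycle.
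The choice of $H$ below follows Mader~\cite{Mader}.

\medskip
\noindent{\bf Proof} of Lemma~\ref{le:odd}:\enskip
Let $H$ be a subgraph of smallest order with $|H|\ge k+2$ and $e(H)\ge h_1(|H|,k)$.
If $|H|=k+2$, then $H$ consists of a $K_{k+1}$ and a vertex $u$ with at least $k$ neighbors in it.
Otherwise $\delta(H)\ge k+1$ by minimality.

\smallskip
\emph{Case 1: $|H|\ge 2k+1$.}
If $H$ had a separation of order at most $2$, both sides would have at least $k+2$ vertices, and minimality would give
$$e(H)\le k(|H|+2)-k(k+1)-2<h_1(|H|,k).$$
So $H$ is $3$-connected. By $(*)$ we may suppose that $H$ is bipartite, and then $|H|\ge 2k+2$.
As in the proof of Lemma~\ref{le:ear}, $G$ has an $x$--$y$ path $P$ which is an odd ear of $H$ or an edge inside a class of $H$.

If $x,y$ are in the same class, apply $(*)$ to $H+xy$, and replace $xy$ by $P$ in the cycle obtained.
If they are in different classes, identify them (deleting the edge $xy$ if it is present).
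The new graph is $2$-connected and non-bipartite, and it has minimum degree at least $k+1$, since $x,y$ have no common neighbor.
Its odd cycles are $x$--$y$ paths of $H$. By $(*)$ one of these has length at least $2k+1$, and with $P$ it forms a long odd cycle.

\smallskip
\emph{Case 2: $|H|\le 2k$.}
Let $K$ be the above $K_{k+1}$ if $|H|=k+2$, and let $K=H$ otherwise. Put $h=|K|$ and $\mu=2k-h\le k-1$.
Call a family of $s\le \mu+1$ internally disjoint ears of $K$ \emph{admissible}
if their pairs of ends are the $s$ edges of a linear forest on $V(K)$.
Let $y$ be the total number of their inner vertices.
Add these pairs to $K$ as edges and apply P\'osa's theorem (or the completeness of $K$).
We get a cycle of length $h+y$ in $G$.
If some vertex of $K$ is not an end of an ear, we can delete it first, and we also get a cycle of length $h+y-1$.

We claim that there is an admissible family with $y\ge\mu+1$. Let $C$ be a long cycle.
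If $C$ has at most one vertex in $K$, then two disjoint paths from $K$ to $C$ and the longer arc between their ends
form an ear with at least $k+1$ inner vertices, and this ear suffices.
Otherwise the ears contained in $C$ have at least $2k+1-h=\mu+1$ inner vertices.
Take a minimal subfamily with $y\ge \mu+1$, and let its shortest ear have $y_0$ inner vertices. Then
\begin{equation}\label{eq:min}
(s-1)y_0\le y-y_0\le\mu ,
\end{equation}
so $s\le\mu+1$. If these ears made up all of $C$, then $s\ge2$ and $|C|=y+s\le \mu+y_0+s\le 2\mu+2\le 2k$, which is false.
So the subfamily is admissible. In both cases~\eqref{eq:min} holds.

Now $h+y\ge 2k+1$, so we may suppose that $h+y$ is even, and that every vertex of $K$ is an end of an ear.
Then $y\ge\mu+2$, so~\eqref{eq:min} gives $y_0\ge2$ and $h\le 2s\le\mu+2\le k+1$.
Hence $K=K_{k+1}$, the pairs of ends form a perfect matching of $K$, $s\ge 2$, and each ear has exactly two inner vertices.

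If $u$ lies on no ear, then it is adjacent to both ends of some ear.
In this case, and also if $u$ is adjacent to both ends of the ear containing it, replace that ear by the path of length $2$ through $u$.
In the remaining case $u$ lies on an ear $auu'b$ and is adjacent to every vertex of $K-b$.
Replace this ear by $a'uu'b$ with $a'\in V(K)\setminus\{a,b\}$; then $a$ is no longer an end.
Either way we obtain a cycle of length $2k+1$. \qed

\medskip
Define the \emph{excess} of a graph as $\exc(G):=e(G)-k|G|$.
The next lemma takes the place of weak pancyclicity.
Gould, Haxell and Scott~\cite{GHS} proved that linear minimum degree forces all odd lengths between a constant
and the odd circumference minus a constant. Here no constant may be lost, and we shorten a cycle by exactly two.

\begin{lemma}\label{le:short}
For every $\varepsilon\in(0,1)$ the following holds if $k$ is large enough.
Let $G$ be a $C_{2k+1}$-free graph with $n\le 14k$ vertices which has a long odd cycle.
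Then $G$ has a (possibly empty) subgraph $R$ with $|R|\le n-2k$ and
$$\exc(R)\ge \exc(G)+(1-15\varepsilon)k^2.$$
\end{lemma}

\noindent{\bf Proof} of Lemma~\ref{le:short}:\enskip
Let $Z=v_1\dots v_\ell$ be a shortest long odd cycle, with indices taken modulo $\ell$.
Write $\ell=2k-1+2j$, where $j\ge2$. There is no odd cycle of length between $2k+1$ and $\ell-2$.

Every chord of $Z$ has the form $v_iv_{i+\sigma}$ with $\sigma$ even, and then $2\le\sigma\le 2k-2$.
The chords $v_iv_{i+\sigma}$ and $v_{i+2}v_{i+\sigma+2}$ together would give a cycle of length $\ell-2$.
So there are at most $\ell/2$ chords for each $\sigma$, and
\begin{equation}\label{eq:eZ}
e(G[Z])\le (k+1)\ell/2\le k\ell-k^2 .
\end{equation}

A vertex $u\notin V(Z)$ is not adjacent to both $v_i$ and $v_{i+\sigma}$ if $\sigma\in\{4,6,\dots,2j\}$.
Hence it has at most two neighbors among any $j+2$ vertices $v_i,v_{i+2},\dots,v_{i+2j+2}$. Averaging over $i$,
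$$ d_Z(u)\le\frac{2\ell}{j+2}=4+\frac{2(2k-5)}{j+2}<k+2 .$$
Delete vertices outside $Z$ as long as there is one of degree at most $(1+\varepsilon)k$.
Let $R$ be the subgraph induced by the remaining vertices outside $Z$. Then every vertex of $R$ has more than $\varepsilon k-2$ neighbors in $R$.

Put $q=\lceil 800/\varepsilon\rceil$ and $t=\lceil 15q/\varepsilon\rceil$.
We claim that, for even $\sigma$ with $4\le\sigma\le q$, the vertices $v_i$ and $v_{i+\sigma}$ have fewer than $t$ common neighbors in $R$.
Suppose that $U$ is a set of $t$ such neighbors.
For large $k$ there are at least $t(\varepsilon k-2-t)>qn$ edges between $U$ and $V(R)\setminus U$.
This bipartite graph has a subgraph of minimum degree greater than $q$,
and so it has a path of length $\sigma-4$ with both ends in $U$ (a single vertex if $\sigma=4$).
Putting this path in place of $v_{i+1}\dots v_{i+\sigma-1}$ gives a cycle of length $\ell-2$. This proves the claim.

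Split $Z$ into $\lceil\ell/q\rceil$ arcs of at most $q$ vertices each.
A vertex with five neighbors on an arc has two at an even distance of at least $4$.
By the claim at most $q^2t$ vertices of $R$ have five neighbors on a given arc.
So for large $k$ the number of edges between $Z$ and $R$ is at most
$$ (\ell/q+1)(4n+q^3t)\le \varepsilon k^2 .$$
Together with~\eqref{eq:eZ} this gives
\begin{align*}
e(G)&\le (1+\varepsilon)k(n-\ell-|R|)+k\ell-k^2+\varepsilon k^2+e(R)\\
&\le kn+\exc(R)-(1-15\varepsilon)k^2 . \tag*{\qed}
\end{align*}

\section{The proof of Theorem~\ref{th:block}}

The constructions give the lower bound. (If $n\le 2k+2$, then $k\ge k_0$ and $h_3(n,k)<h_1(n,k)$.)
Let $G$ be a $2$-connected non-bipartite $C_{2k+1}$-free graph on $n$ vertices
with at least $\max_i h_i(n,k)$ edges, and put $m=n-2k$.
By Lemma~\ref{le:ear} we are done if $n\ge 4k+3$ and $G$ has a core with more than $m/2+5$ vertices.

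Suppose first that $n\ge 14k$. Since $e(G)\ge h_3(n,k)$, in Lemma~\ref{le:core} we have
$$ D\ge n^2-12kn+12k^2+36k-36>16k^2 .$$
Moreover,
$$ D+9-(m/2+2)^2\ge \tfrac34n^2-11kn+11k^2-2n+40k-31 .$$
The right-hand side is increasing for $n\ge 14k$, and at $n=14k$ it equals $4k^2+12k-31>0$.
So Lemma~\ref{le:core} provides the required core.

From now on $n<14k$ and $k$ is large; the terms $o(k^2)$ are uniform in $n$ and $G$.
Kopylov's theorem~\cite{Kop}, in the form quoted in~\cite{FG}, says that a $2$-connected graph on $n\ge 2k+1$ vertices
with no long cycle has at most $\max\{h_1(n,k),h_2(n,k)\}$ edges, with equality only for $H_1(n,k)$ or $H_2(n,k)$.
So we may suppose that $G$ has a long cycle. By Lemma~\ref{le:odd} it has a long odd cycle.

Among the subgraphs of $G$ with at most $m$ vertices let $J$ have maximum excess.
By Lemma~\ref{le:short}, applied to $G$, we have $\exc(J)\ge\exc(G)+k^2-o(k^2)$.
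By the same lemma, applied to $J$, there is no long odd cycle in $J$.
Therefore every non-bipartite block $B$ of $J$ has $e(B)\le k(|B|-1)$.
Indeed, this is~\eqref{eq:EG} if $B$ has no long cycle, and otherwise $e(B)<h_1(|B|,k)$ by Lemma~\ref{le:odd}.

Let $J'$ be the union of the blocks $B$ of $J$ with $e(B)>k(|B|-1)$. It is bipartite.
Each of these blocks has more than $2k$ vertices, so there are at most six of them.
Since $\exc(J)\le\sum_B\bigl(e(B)-k(|B|-1)\bigr)$, where the sum is over all blocks, we get
\begin{equation}\label{eq:J}
\exc(J')\ge\exc(J)-6k\ge e(G)-km-k^2-o(k^2).
\end{equation}
As $e(G)\ge h_1(n,k)=km+3k^2/2-k/2$, this is positive.
A bipartite graph of positive excess has more than $4k$ vertices, so $4k<|J'|\le m$.

The function $kx-\psi(x)$ is decreasing for $x\ge 3k$. So~\eqref{eq:J} gives
$$ D':=12\bigl(e(J')-\psi(|J'|)\bigr)\ge 12\bigl(\exc(J')+km-\psi(m)\bigr)\ge 12e(G)-12k^2-2m^2-o(k^2).$$
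If $m\le 5k$, use $e(G)\ge h_1(n,k)$ to get
$$D'\ge 12km+6k^2-2m^2-o(k^2)\ge 16k^2-o(k^2).$$
If $m\ge5k$, use $e(G)\ge h_3(n,k)>m^2/4$ to get $D'\ge m^2-12k^2-o(k^2)$. In both cases
$$ D'\ge\max\{13k^2,\ m^2/2\}-o(k^2).$$
Let $K$ be the subgraph of $J'$ given by~\eqref{eq:del}. It is bipartite, so $|K|^2/4\ge\psi(|K|)+D'/12$ and $|K|^2\ge D'$.
Thus $|K|>3k$ and $|K|>m/2+5$ for large $k$. The first inequality gives $\delta(K)\ge k+1$, so $K$ is the required core.
Since $n>6k$, Lemma~\ref{le:ear} completes the proof. \qed

\section{The proof of Theorem~\ref{th:main}}

A largest cactus with blocks of order at most $2k$, and the graph $F(n,r)$, give the lower bounds.
Let $G$ be $C_{2k+1}$-free on $n$ vertices. We start with four observations.
\begin{itemize}
\item[(a)] If $B$ is a block, then $e(G)\le e(B)+\ex(n-|B|+1)$, since the other blocks can be glued together at one vertex.
If $B$ is bipartite and $|B|\ge n-r+2$, then the other blocks have fewer than $r$ vertices, so $\chi(G)<r$.
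\item[(b)] If $e(G)>g(n,k)$, then some block $B$ has $e(B)>g(|B|,k)$, by the definition of $g$. By~\eqref{eq:FG} we have $|B|\ge4k$.
\item[(c)] Since $4k-3<{2k\choose2}$, for $2k+1\le x\le 6k-2$ we have
$$h_3(x,k)<{2k\choose 2}+\ex(x-2k+1)=g(x,k).$$
\item[(d)] Consequently, if $k\ge k_0$ and the block in (b) is not bipartite, then Theorem~\ref{th:block} gives
$e(B)\le h_3(|B|,k)$ and $|B|\ge 6k-1$.
\end{itemize}

Suppose that $n\le 4k+r-2$, so that $k\ge k_0$, and that $e(G)>g(n,k)$.
As $n\le 6k-2$, the block in (b) is bipartite by (d). It has at least $4k\ge n-r+2$ vertices, so $\chi(G)<r$ by (a).

From now on $n\ge 4k+r-1$ and $e(G)\ge f(n,r)$. By (a) it is enough to prove the structural statement.
The functions $g(x,k)$ and $f(x,r)$ agree at $x=4k+r-2$.
Beyond this point the first increases by at most $2k-1$ in each step, and the second by at least $2k$. So $f(n,r)>g(n,k)$.

For $r\le t\le n-4k+1$ put
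$$\Phi(t):=\lfloor (n-t+1)^2/4\rfloor+\ex(t).$$
We claim that
\begin{equation}\label{eq:Phi}
\Phi(t)<\Phi(r)=f(n,r)\qquad\text{for } r<t\le n-4k+1 .
\end{equation}
When $t$ increases by one, the first term of $\Phi$ drops by at least $2k$.
The second grows by at most $2k-1$ until $t$ reaches $4k-1$, and by $2k$ in the step from $4k-1$ to $4k$.
On the interval $4k\le t\le n-4k+1$ the function $\Phi$ is convex and symmetric, so it is at most $\Phi(4k)$.
This proves~\eqref{eq:Phi}.
Since ${2k\choose 2}+\ex(t)\le\ex(t+2k-1)$, it follows that for $6k-1\le x\le n$
\begin{equation}\label{eq:h3}
h_3(x,k)+\ex(n-x+1)<\Phi(n-x+2k)\le f(n,r).
\end{equation}

Next we show that $G$ has a bipartite block $B$ with $|B|\ge4k$.
If $k\ge k_0$, take the block in (b). It is bipartite, for otherwise (a), (d) and~\eqref{eq:h3} give $e(G)<f(n,r)$.
If $n\ge 4k+3r+10$, put $n'=n-3r$. In Lemma~\ref{le:core} we have
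$$D\ge n'^2-12r\ge n'^2-24k>16k^2-24k .$$
So there is a core $K$ with $(|K|-3)^2\ge n'^2-24k+9>(n'-3)^2$. As $r\le 2k$, this gives
$$|K|>n'\ge\max\{4k,\ (n-2k)/2+5\}.$$
We have $h_3(n,k)<f(n,r)$, by (c) if $n\le 6k-2$ and by~\eqref{eq:h3} otherwise.
So the block containing $K$ is bipartite by Lemma~\ref{le:ear}.

Finally, write $|B|=n-t+1$, so that $t\le n-4k+1$. If $t\le r-1$, then $|B|\ge n-r+2$ and we are done.
Otherwise $f(n,r)\le e(G)\le\Phi(t)$ by (a), and~\eqref{eq:Phi} gives $t=r$ with equality throughout.
Then $B=T_{n-r+1,2}$, and the other blocks have ${r\choose2}$ edges in total.
Hence they form a single $K_r$ sharing a vertex with $B$, and $G$ is an $F(n,r)$. \qed

\end{document}
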